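\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal A}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Effective equidistribution of twisted horocycle flows]
{A short proof of the effective equidistribution of twisted horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Flaminio, Forni and Tanis, with exponent
$5/6$, for twisted ergodic integrals of horocycle flows on hyperbolic surfaces
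of finite area. The proof removes the logarithmic factor, needs fewer
derivatives and puts no condition on the endpoint of the orbit. We also show
that one of the original estimates has to be corrected at very low frequencies
on non-compact surfaces with a very small spectral gap. Our method combines a
commutator bound for spectral measures with a Sobolev inequality on a tube
which is allowed to overlap itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the bounds on \emph{twisted ergodic
integrals} of horocycle flows due to L.~Flaminio, G.~Forni and J.~Tanis
\cite[Theorem~1.1]{FFT}. It uses no cohomological equations, invariant
distributions or models of irreducible representations, and it treats compact
and non-compact surfaces at once.

Let $M$ be the unit tangent bundle of a hyperbolic surface $S$ of finite area,
with geodesic flow $\{a_t\}$, stable horocycle flow $\{h_t\}$ and $L^2$ Sobolev
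spaces $(W^s(M),\|\cdot\|_s)$. Let $d_M(x)$ be the hyperbolic distance from the
base point of $x\in M$ to a fixed point of $S$. Up to a bounded error, this is
the normalization of \cite[Appendix~C]{FFT}. We write
\[
I_{\lambda,T}(f,x):=\int_0^T e^{i\lambda t}f\circ h_t(x)\,dt .
\]
Our main estimate is the following.

\begin{theorem}\label{thm:main}
There is a constant $C=C(M)$ such that for all $f\in W^3(M)$, $x\in M$,
$T\ge1$ and $\lambda\in\R$ with $|\lambda T|\ge1$,
\[
|I_{\lambda,T}(f,x)|\le C\,\|f\|_3\;e^{d_M(a_{\log T}(x))/2}\;
|\lambda|^{-1/6}\,T^{5/6}.
\]
\end{theorem}

To put it in the form of \cite{FFT}, for $A\in[0,1)$ and $Q>0$ set
\[
M_{A,Q}:=\{x\in M: d_M(a_t(x))\le At+Q\text{ for all }t>0\},
\qquad B:=\frac{2A}{1-A}.
\]
Let $\mu_1>0$ be the bottom of the spectrum of the Laplacian of $S$ on
functions of zero average.

\begin{theorem}\label{thm:FFT}
Let $f\in W^5(M)$ have zero average, let $T>0$ and let $|\lambda T|\ge e$. The
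following bounds hold, with constants independent of $f$, $\lambda$ and $T$.
\begin{enumerate}
\item[(i)] There is $C_{A,Q}=C_{A,Q}(M)$ such that for all $x\in M_{A,Q}$,
\[
|I_{\lambda,T}(f,x)|\le C_{A,Q}\|f\|_5
\Big(1+\frac{\max\{1,|\lambda|\}^{B}}{|\lambda|^{1/6}}\Big)T^{5/6+B}.
\]
One may replace $\max\{1,|\lambda|\}$ by $|\lambda|$ if $M$ is compact, or if
$\mu_1\ge1/20$, or if $|\lambda|\ge T^{-3/4}$.
\item[(ii)] For every $\epsilon>0$ there is a measurable function
$C_\epsilon\ge1$ on $M$, finite almost everywhere, such that
\[
|I_{\lambda,T}(f,x)|\le C_\epsilon(x)\|f\|_5\,(1+|\lambda|^{-1/6})\,
T^{5/6}\log^{1/2+\epsilon}|\lambda T| .
\]
\item[(iii)] There is $C=C(M)$ such that, if $M$ is compact or if $x$ lies on a
closed horocycle of length $T\ge1$, then
\[
|I_{\lambda,T}(f,x)|\le C\|f\|_3\,(1+|\lambda|^{-1/6})\,T^{5/6}.
\]
\end{enumerate}
\end{theorem}

Theorem~1.1 of \cite{FFT} consists of three estimates for $f\in W^s(M)$, $s>7$;
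we always refer to the arXiv version of that paper. Parts (ii) and (iii) imply
the second and the third estimates, and save a factor $\log|\lambda T|$ and
$\log^{1/2}|\lambda T|$ respectively. The first estimate is printed as follows:
for $x,h_T(x)\in M_{A,Q}$,
\begin{equation}\label{eq:printed}
|I_{\lambda,T}(f,x)|\le C_{s,A,Q}\|f\|_s
\Big(1+\frac{|\lambda|^{B}}{|\lambda|^{1/6}}\Big)T^{5/6+B}\log^{1/2}|\lambda T| .
\end{equation}
Part (i) gives \eqref{eq:printed}, without the logarithm and without the
condition on $h_T(x)$, except when $M$ is non-compact, $\mu_1<1/20$ and
$|\lambda|<T^{-3/4}$ all at once. In that regime we prove (i) instead of
\eqref{eq:printed}, because \eqref{eq:printed} can be false there.

\begin{proposition}\label{prop:false}
For every $A\in(0,1/13)$ there are a non-compact surface $S$ of finite area and
a number $Q>0$ for which \eqref{eq:printed} fails, whatever $s$ and $C_{s,A,Q}$
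are.
\end{proposition}

The discrepancy arises in \cite[\S2.1]{FFT}, where a small frequency is
rescaled to $\pm1$ by the geodesic flow. This replaces $Q$ by
$Q+A\log(1/|\lambda|)$. If that change is carried through the argument, the
factor $|\lambda|^B$ cancels for $|\lambda|<1$, as it does in (i).

\smallskip
Effective bounds for the untwisted integrals go back to M.~Burger \cite{Bur}.
They were refined by Flaminio and Forni \cite{FF} and by A.~Str\"ombergsson
\cite{St}, whose estimates also depend on $x$ only through
$d_M(a_{\log T}(x))$. The first power saving for twisted integrals is due to
A.~Venkatesh \cite[Lemma~3.1]{V}. For compact $M$, Tanis and P.~Vishe \cite{TV}
made it independent of the spectral gap, with exponent $8/9+\epsilon$. We know
of no proof of the exponent $5/6$ for general orbits other than that of
\cite{FFT}. For closed horocycles, (iii) corresponds to A.~Good's bound
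\cite{Go} on Fourier coefficients of cusp forms (see \cite[\S2.2]{FFT}), now
with no logarithmic loss.

\smallskip
Theorem~\ref{thm:main} also applies to horocycle maps.

\begin{corollary}\label{cor:maps}
There is $C=C(M)$ such that for all $f\in W^4(M)$, $x\in M$, $L>0$ and positive
integers $N$ with $T:=NL\ge1$,
\[
\Big|\sum_{k=0}^{N-1}f\circ h_{kL}(x)-\frac1L\int_0^{T}f\circ h_t(x)\,dt\Big|
\le C\|f\|_4\,e^{d_M(a_{\log T}(x))/2}\,T^{5/6}.
\]
\end{corollary}

For $NL\ge1$ this sharpens the three equidistribution bounds of
\cite[Theorem~1.2]{FFT}. We do not treat the bound for coboundaries in that
theorem.

\smallskip
We end with a sketch of the method and of its sources. Take $\lambda=1$ and $M$
compact. We replace $f$ by its twisted average $F$ over horocycle arcs of
length $H=T^{1/3}$, which changes the integral by $O(H)$. The function $F$ has
$L^2$ norm $O(H^{-1/2})$. It varies at scale $H^{-1}$ in the geodesic direction
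and at scale $H^{-2}$ in the unstable direction. The tube with this
cross-section around the orbit has volume $TH^{-3}=1$, and a short count shows
that its multiplicity function is bounded in $L^2(M)$. By Cauchy--Schwarz the
mean of $|F|$ along the orbit is then $O(H^{-1/2})=O(T^{-1/6})$.

The averaging step is Venkatesh's \cite{V}. The bound $H^{-1/2}$ was proved in
\cite{TV} by means of the Kirillov model; our proof of it is a simple instance
of the commutator methods of \cite{FU,Ti}. The two transverse scales, and the
use of a trace inequality together with a count of close returns, come from
\cite{FFT}. There the tube is pinched at each close return so that it embeds in
$M$, which takes a long argument and produces the logarithm. Here it is left to
overlap. Multiplicity functions of thickened cycles were estimated in $L^2$, by
spectral methods, in the work of A.~Reznikov and F.~Su \cite{RS}. Our own
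contribution is to apply the trace inequality to $|F|$ on the overlapping tube,
and to observe that a volume count then gives the exponent $5/6$.

\section{Statement of results}\label{sec:results}

Let $\Gamma<\SL(2,\R)$ be a lattice, $M=\Gamma\backslash\SL(2,\R)$ and
$S=\Gamma\backslash\mathbb H$. The base point of $\Gamma g$ is
$\Gamma g\cdot i$, and Haar measure is normalized by $\vol(M)=1$. Put
\[
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and $a(t)=\exp(tX/2)$, $n(t)=\exp(tU)$, $\bar n(t)=\exp(tV)$. Then
$a_t(x)=xa(t)$ and $h_t(x)=xn(t)$, and
\begin{equation}\label{eq:comm}
n(t)a(y)=a(y)n(e^{-y}t),\qquad \bar n(z)a(y)=a(y)\bar n(e^{y}z).
\end{equation}
The symbol $\ll$ hides a constant that depends only on $M$ and on the
parameters shown as subscripts.

The norm $\|f\|_s$ is the $L^2$ norm of $(I-X^2-2U^2-2V^2)^{s/2}f$. For an
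integer $k\ge0$ it is equivalent to $\sum_D\|Df\|_0$, where $D$ runs over the
monomials of degree at most $k$ in $X,U,V$ \cite{Ne}. The space
$W^\infty(M)=\bigcap_sW^s(M)$ is dense in each $W^s(M)$, and convergence in
$W^2(M)$ implies locally uniform convergence. We may therefore assume
throughout that $f\in W^\infty(M)$.

Set $Y(x):=e^{d_M(x)}$ and $Y_T(x):=Y(a_{\log T}(x))$. Both flows move base
points at unit speed, and $a_{\log T}\circ h_T=h_1\circ a_{\log T}$. Hence
\begin{equation}\label{eq:height}
Y_H(p)\le e\,(T/H)\,Y_T(x)\qquad\text{for }1\le H\le T,\quad p\in\{x,h_T(x)\}.
\end{equation}

\subsection{Twisted horocycle flows}
For $\lambda\in\R$, $H>0$ and $\psi\in C_c^\infty(0,1)$ define the twisted
average
\[
\A_\psi f:=\int_0^1\psi(s)\,e^{i\lambda Hs}f\circ h_{Hs}\,ds .
\]
The next three statements are proved in Sections~\ref{sec:L2}, \ref{sec:trace}
and \ref{sec:equi} respectively.

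\begin{theorem}\label{thm:L2}
If $\lambda\ne0$, then $\|\A_\psi f\|_0\ll_\psi|\lambda H|^{-1/2}\|f\|_1$.
\end{theorem}

\begin{theorem}\label{thm:trace}
For all $F\in W^\infty(M)$, $x\in M$ and $T,R\ge1$,
\[
\frac1T\int_0^T|F\circ h_t(x)|\,dt\ll Y_T(x)^{1/2}\sum_{j,k\in\{0,1\}}
\big\|(R^{-1}X)^j(RT^{-1}V)^kF\big\|_0 .
\]
\end{theorem}

\begin{theorem}\label{thm:smooth}
There is a finite set $\Psi\subset C_c^\infty(0,1)$ with the following
property. If $1\le R\le\sqrt T$, $|\lambda T|\le R^3$ and $H=T/R^2$, then for
all $x\in M$,
\[
|I_{\lambda,T}(f,x)|\ll T\,Y_T(x)^{1/2}
\Big(R^{-1}\|f\|_2+\max_{\psi,D}\|\A_\psi Df\|_0\Big),
\]
where $\psi\in\Psi$ and $D\in\{1,X,V,X^2,XV\}$.
\end{theorem}

For $T\ge1$, Theorem~\ref{thm:trace} with $R=1$ gives
\begin{align}
\int_0^T|f\circ h_t(x)|\,dt&\ll T\,Y_T(x)^{1/2}\|f\|_2,\label{eq:L1}\\
\max_{0\le t\le T}|f\circ h_t(x)|\le\int_0^T(|f|+|Uf|)\circ h_t(x)\,dt
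&\ll T\,Y_T(x)^{1/2}\|f\|_3.\label{eq:sup}
\end{align}
From now on $\tau:=|\lambda T|$, so that $|\lambda|^{-1/6}T^{5/6}=T\tau^{-1/6}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|\lambda|\le\sqrt T$, apply Theorem~\ref{thm:smooth} with $R=\tau^{1/3}$.
Then $|\lambda H|=R$, and Theorem~\ref{thm:L2} gives
$\|\A_\psi Df\|_0\ll R^{-1/2}\|f\|_3=\tau^{-1/6}\|f\|_3$, as required.

If $|\lambda|>\sqrt T$, then $|\lambda|\ge\tau^{1/3}\ge\tau^{1/6}$, while
integration by parts and \eqref{eq:sup} give
$|\lambda I_{\lambda,T}(f,x)|\ll T\,Y_T(x)^{1/2}\|f\|_3$.
\end{proof}

In the non-compact case, very low frequencies call for one more bound. This is
the only place where the spectral gap and the zero average are used. We recall
M.~Ratner's mixing estimate \cite{Ra}: if $0<\beta<1/2$ and
$\beta(1-\beta)<\mu_1$, then for every $f\in W^3(M)$ of zero average,
\begin{equation}\label{eq:mixing}
|\langle f\circ h_t,f\rangle|\ll_\beta(1+|t|)^{-2\beta}\|f\|_3^2 .
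\end{equation}

\begin{corollary}\label{cor:low}
There is $\kappa=\kappa(M)\in(0,1/12]$ such that, if $f$ has zero average,
$T\ge1$ and $\tau\le T^{1/4}$, then
\[
|I_{\lambda,T}(f,x)|\ll Y_T(x)^{1/2}\,T^{1-\kappa}\|f\|_5 .
\]
If $\mu_1\ge1/20$, one may take $\kappa=1/24$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:smooth} with $R=T^{1/12}$, so that $H=T^{5/6}$. Each
$Df$ has zero average, and by \eqref{eq:mixing},
\[
\|\A_\psi Df\|_0^2\ll_\beta\|f\|_5^2\int_0^1\!\!\int_0^1|H(s-s')|^{-2\beta}\,ds\,ds'
\ll_\beta H^{-2\beta}\|f\|_5^2 .
\]
Thus $\kappa=\min\{1/12,5\beta/6\}$ works. If $\mu_1\ge1/20$, take
$\beta=1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FFT}]
Write $I=I_{\lambda,T}(f,x)$ and normalize the Sobolev norm of $f$ in each
statement to be $1$. The stronger form of (i) is the bound
$|I|\ll_{A,Q}\Lambda$, where
\[
\Lambda:=(1+|\lambda|^{B-1/6})T^{5/6+B}=T\,(T^{B-1/6}+\tau^{B-1/6}).
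\]
For (ii), put
$c_\epsilon(x):=\sup_{t\ge0}Y(a_t(x))^{1/2}(1+t)^{-1/2-\epsilon}\ge1$. Since
$\vol\{Y>r\}\ll1/r$, the Borel--Cantelli lemma at integer times shows that
$c_\epsilon$ is finite almost everywhere. The function $C_\epsilon$ will be a
constant multiple of $c_\epsilon$.

If $T\le1$, then \eqref{eq:sup} on the arc of length $1$ gives
$|I|\ll T\,Y(x)^{1/2}$. This proves all the assertions, because $T\le T^{5/6}$
and, as $T\le1\le\tau$, also $T\le\Lambda$. Assume now that $T\ge1$.

(iii) If $x$ lies on a closed horocycle of length $T$, then $a_{\log T}(x)$
lies on one of the finitely many closed horocycles of length $1$. So
$Y_T(x)\ll1$ in both cases, and Theorem~\ref{thm:main} applies.

(ii) We have $Y_T(x)^{1/2}\le c_\epsilon(x)(1+\log T)^{1/2+\epsilon}$. If
$\tau\ge T^\kappa$, then $1+\log T\ll\log\tau$ and Theorem~\ref{thm:main}
applies. Otherwise Corollary~\ref{cor:low} gives
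\[
|I|\ll_\epsilon c_\epsilon(x)\,T^{1-\kappa/6}\le c_\epsilon(x)\,T\tau^{-1/6}.
\]

(i) We have $Y_T(x)^{1/2}\le e^{Q/2}T^{A/2}\le e^{Q/2}T^{B/4}$. Hence
Theorem~\ref{thm:main} gives $|I|\ll_Q T^{1+B/4}\tau^{-1/6}$, which implies the
displayed bound. If $\tau\ge T^{1/4}$, then
$T^{1+B/4}\tau^{-1/6}\le T\tau^{B-1/6}\le\Lambda$. If $M$ is compact, then
$|I|\ll T\tau^{-1/6}\le\Lambda$. Finally, if $\mu_1\ge1/20$ and
$\tau\le T^{1/4}$, Corollary~\ref{cor:low} gives
\[
|I|\ll_Q T^{1+B/4-1/24}=T\,(T^{1/4})^{B-1/6}\le\Lambda ,
\]
since $T^{1/4}$ lies between $\tau$ and $T$.
\end{proof}

\subsection{Horocycle maps}
As in \cite{V}, we pass from flows to maps by a Fourier expansion.

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Let $\|f\|_4=1$ and $\lambda_m=2\pi m/L$. By Euler's summation formula and the
Fourier series of $\{t/L\}-1/2$, the left side is at most
\[
|f(x)|+|f(h_T(x))|+\sum_{m\ne0}|m|^{-1}|I_{\lambda_m,T}(Uf,x)| .
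\]
By \eqref{eq:sup} on arcs of length $1$ and \eqref{eq:height}, the first two
terms are $\ll Y_T(x)^{1/2}T^{1/2}$. We apply Theorem~\ref{thm:main} to $Uf$
when $|m|>L$, and to $f$, after an integration by parts, when $|m|\le L$. The
sum is then bounded by a constant times $Y_T(x)^{1/2}$ times
\[
\sum_{m>L}\frac{(L/m)^{1/6}T^{5/6}}m+
\sum_{1\le m\le L}\frac{T^{1/2}+(m/L)^{5/6}T^{5/6}}m .
\]
Since $L\le T$, this is $\ll T^{5/6}$.
\end{proof}

\section{Twisted horocycle flows: mean-square bounds}\label{sec:L2}

Let $\sigma_f$ be the spectral measure of $f$ for the horocycle flow, defined
by $\langle f\circ h_t,f\rangle=\int e^{it\xi}\,d\sigma_f(\xi)$.

\begin{lemma}\label{lem:density}
On $\R\setminus\{0\}$ we have
$d\sigma_f(\xi)\le\|f\|_0\|Xf\|_0\,d\xi/|\xi|$.
\end{lemma}

\begin{proof}
Let $\Pi_r$ be the spectral projection of the flow onto $[-r,r]$. By
\eqref{eq:comm}, $\sigma_{f\circ a_y}$ is the image of $\sigma_f$ under
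$\xi\mapsto e^{-y}\xi$. So for all $r,y>0$,
\begin{align*}
\sigma_f\{r<|\xi|\le e^yr\}&=\|\Pi_r(f\circ a_y)\|_0^2-\|\Pi_rf\|_0^2\\
&\le2\|f\|_0\|f\circ a_y-f\|_0\le y\,\|f\|_0\|Xf\|_0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
With $\hat\psi(u)=\int\psi(s)e^{isu}\,ds$, the spectral theorem gives
\[
\|\A_\psi f\|_0^2=\int_\R|\hat\psi(H(\lambda+\xi))|^2\,d\sigma_f(\xi).
\]
By Lemma~\ref{lem:density}, the range $|\xi|\ge|\lambda|/2$ contributes at most
$2|\lambda H|^{-1}\|\hat\psi\|_{L^2}^2\|f\|_0\|Xf\|_0$. In the range
$|\xi|<|\lambda|/2$ the integrand is $\ll_\psi|\lambda H|^{-1}$, and $\sigma_f$
has total mass $\|f\|_0^2$.
\end{proof}

\section{Sobolev trace theorem}\label{sec:trace}

In this section we prove Theorem~\ref{thm:trace}. Fix $x=\Gamma g$ and put
$\Gamma_g:=g^{-1}\Gamma g$.

\subsection{Self-intersections of a tube}
We write $\|\gamma\|$ for the Hilbert--Schmidt norm of a matrix.

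\begin{lemma}\label{lem:count}
For $r\ge1$ we have $\#\{\gamma\in\Gamma_g:\|\gamma\|\le r\}\ll Y(x)\,r^2$.
\end{lemma}

\begin{proof}
Let $w=g\cdot i$. The number of $\gamma\in\Gamma$ with
$\dist(w,\gamma w)\le2$ is $\ll Y(x)$. This is clear when $x$ lies in a fixed
compact set. Otherwise $w$ lies high in a cusp, which we may place at $\infty$.
Then $\im w\asymp Y(x)$, and each such $\gamma$ is a translation by $O(\im w)$.

Consequently the unit discs centred at the points $\gamma w$,
$\gamma\in\Gamma$, overlap with multiplicity $\ll Y(x)$. Since
$\|g^{-1}\gamma g\|^2=2\cosh\dist(w,\gamma w)$, the discs with
$\|g^{-1}\gamma g\|\le r$ lie in a disc of radius $1+2\log r$, whose area is
$\ll r^2$.
\end{proof}

The map $(t,z,y)\mapsto n(t)\bar n(z)a(y)$ is injective, and in these
coordinates Haar measure is a constant multiple of $dt\,dz\,dy$. For $R\ge1$
consider the tube
\[
\Omega:=\{n(t)\bar n(z)a(y):0\le t\le1,\ 0\le z\le R,\ 0\le y\le1/R\},
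\]
whose cross-section has area $1$. Its multiplicity function on $M$ is
\[
\mathcal N(p):=\#\{q\in\Omega:xq=p\}.
\]

\begin{lemma}\label{lem:overlap}
Uniformly in $R\ge1$, we have $\|\mathcal N\|_0^2\ll Y(x)$.
\end{lemma}

\begin{proof}
By unfolding,
\[
\|\mathcal N\|_0^2=\int_\Omega\mathcal N(xq)\,dq
=\sum_{\gamma\in\Gamma_g}\vol\{q\in\Omega:\gamma q\in\Omega\}.
\]
Let $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$, and
suppose that $q=n(t)\bar n(z)a(y)$ and $\gamma q=n(t')\bar n(z')a(y')$ both lie
in $\Omega$. With $\rho=e^{(y'-y)/2}$ we get
\[
n(-t')\,\gamma\,n(t)=\bar n(z')a(y'-y)\bar n(-z)
=\begin{pmatrix}\rho&0\\ z'\rho-z/\rho&1/\rho\end{pmatrix}.
\]
The bottom row of the left side is $(c,\,ct+d)$. Since
$|\log\rho|\le1/(2R)$ and $t,t'\in[0,1]$, it follows that
\[
|c|\le2R,\qquad \|\gamma\|\ll1+|c|,\qquad |ct+d-1|\le1/R .
\]
By the last inequality, the term of $\gamma$ in the sum is
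$\ll\min\{1,1/(R|c|)\}$. By the second one and Lemma~\ref{lem:count}, for each
$j\ge0$ there are $\ll4^jY(x)$ non-zero terms with $|c|\le2^j$. Summing over
$|c|\le1$ and over the ranges $2^{j-1}<|c|\le2^j$, we obtain
\[
\|\mathcal N\|_0^2\ll Y(x)\Big(1+\sum_{2\le2^j\le4R}\frac{4^j}{2^jR}\Big)\ll Y(x).
\qedhere
\]
\end{proof}

\subsection{Bounds on ergodic integrals}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Replace $x$ by $a_{\log T}(x)$ and $F$ by $F\circ a_{-\log T}$. By
\eqref{eq:comm} this preserves the norms of $F$ and $XF$, divides those of $VF$
and $XVF$ by $T$, and reduces the statement to the case $T=1$.

Fix $t\in[0,1]$ and let $\Phi(z,y)=F(xn(t)\bar n(z)a(y))$. The inequality
$|u(0)|\le\int_0^\ell(\ell^{-1}|u|+|u'|)$, applied in each variable, gives
\[
|\Phi(0,0)|\le\int_0^{R}\!\!\int_0^{1/R}
\big(|\Phi|+R^{-1}|\partial_y\Phi|+R|\partial_z\Phi|
+|\partial_y\partial_z\Phi|\big)\,dy\,dz .
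\]
By \eqref{eq:comm}, the three derivatives are the values at
$xn(t)\bar n(z)a(y)$ of $\frac12XF$, $e^yVF$ and $e^y(VF+\frac12XVF)$. The
integrand is therefore bounded by a constant times the value at that point of
\[
E:=|F|+R^{-1}|XF|+R|VF|+|XVF| .
\]
Integrating over $t$ and using Cauchy--Schwarz, we find
\[
\int_0^1|F\circ h_t(x)|\,dt\ll\int_\Omega E(xq)\,dq
=\int_ME\,\mathcal N\,d\!\vol\le\|E\|_0\|\mathcal N\|_0 .
\]
The theorem now follows from Lemma~\ref{lem:overlap}.
\end{proof}

\section{Twisted horocycle flows: effective equidistribution}\label{sec:equi}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix a non-negative $\phi\in C_c^\infty(0,1)$ of integral $1$ and put
$F=\A_\phi f$. Then
\[
I_{\lambda,T}(F,x)=\int_0^1\phi(s)\int_{Hs}^{T+Hs}e^{i\lambda t}f\circ h_t(x)\,dt\,ds .
\]
Since $1\le H=T/R^2\le T$, formulas \eqref{eq:L1} and \eqref{eq:height} give
\begin{align*}
|I_{\lambda,T}(f,x)-I_{\lambda,T}(F,x)|
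&\le\sum_{p\in\{x,h_T(x)\}}\int_0^H|f\circ h_t(p)|\,dt\\
&\ll HR\,Y_T(x)^{1/2}\|f\|_2=TR^{-1}Y_T(x)^{1/2}\|f\|_2 .
\end{align*}

We bound $|I_{\lambda,T}(F,x)|$ by Theorem~\ref{thm:trace}, with the same $T$
and $R$. To compute the derivatives of $F$, conjugate $X$ and $V$ by $n(-t)$.
This gives
\[
X(f\circ h_t)=(Xf+2tUf)\circ h_t,\qquad
V(f\circ h_t)=(Vf-tXf-t^2Uf)\circ h_t .
\]
Put $\theta=\lambda H/R=\lambda T/R^3$, so that $|\theta|\le1$. Integration by
parts in $s$ yields
\[
H\A_\psi Uf=-\A_{\psi'}f-i\theta R\,\A_\psi f .
\]
Combining these identities and using $RH/T=1/R$, we get, for every
$\psi\in C_c^\infty(0,1)$,
\begin{align*}
R^{-1}X\A_\psi f&=R^{-1}\A_\psi Xf-2R^{-1}\A_{(s\psi)'}f-2i\theta\,\A_{s\psi}f,\\
RT^{-1}V\A_\psi f&=RT^{-1}\A_\psi Vf-R^{-1}\A_{s\psi}Xf
+R^{-1}\A_{(s^2\psi)'}f+i\theta\,\A_{s^2\psi}f .
\end{align*}
All the coefficients on the right have modulus at most $2$. Hence each of the
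four functions $(R^{-1}X)^j(RT^{-1}V)^kF$, $j,k\in\{0,1\}$, is a linear
combination, with bounded coefficients, of functions $\A_\psi Df$. Here
$D\in\{1,X,V,X^2,XV\}$, and $\psi$ belongs to a finite set $\Psi$ determined by
$\phi$. Theorem~\ref{thm:trace} thus gives
\[
|I_{\lambda,T}(F,x)|\ll T\,Y_T(x)^{1/2}\max_{\psi,D}\|\A_\psi Df\|_0 .
\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and \ref{thm:FFT}.

\appendix
\section{A counterexample at low frequencies}

Nothing above depends on this appendix. The example is an orbit which follows a
long closed horocycle for many turns, twisted by a frequency in resonance with
it.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
The hypothesis on $A$ means that $0<B<1/6$. There are non-compact surfaces of
finite area with arbitrarily small positive $L^2$ eigenvalues \cite{Se}. Choose
one with an eigenfunction $\varphi$ of eigenvalue $\beta(1-\beta)$, where
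$\beta>0$ is so small that
\[
\eta:=6\beta/B<1/6-B .
\]
The function $f(\Gamma g)=\varphi(g\cdot i)$ has zero average and lies in
$W^\infty(M)$. We may assume that the stabilizer of $\infty$ in $\Gamma$ is
$\pm n(\Z)$. Then (see \cite[Chapter~3]{Iw})
\[
\varphi(u+iy)=c_0y^\beta+\sum_{m\ne0}c_m\sqrt y\,K_{1/2-\beta}(2\pi|m|y)e^{2\pi imu},
\]
and the expansions at all the cusps show that
$|\varphi|+|\nabla\varphi|\ll_\varphi Y^\beta$. Since $y^\beta$ is not
$\Gamma$-invariant, we can fix $m\ne0$ with $c_m\ne0$. The $m$-th term has
modulus $\asymp y^\beta$ as $y\to0$. Fix also a point $\omega\in\R$ which is
fixed by a hyperbolic element of $\Gamma$. The constants below may depend on
these choices, but not on the large integer $k$. Set
\begin{gather*}
J=k^3,\qquad P=J^{(1-A)/A}=k^{6/B},\qquad
g=n(\omega)\bar n(1/J)a(-\log P),\\
x=\Gamma g,\qquad T=\frac{Pk}{1-k/J},\qquad \lambda=-\frac{2\pi m}{P}.
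\end{gather*}

\emph{The integral is large.} For $0\le v\le T/P$ put $u=v/(1+v/J)$. Then $u$
runs over $[0,k]$, and $v-u=O(k^{-1})$, $dv/du=1+O(k^{-2})$. Moreover
\begin{equation}\label{eq:position}
gn(Pv)\cdot i=\omega+\frac{v+i/P}{1+(v+i/P)/J}
=\omega+u+\frac iP\big(1+O(k^{-2})\big).
\end{equation}
At heights comparable to $1/P$ we have $Y\ll P$. Therefore
\[
I_{\lambda,T}(f,x)=P\int_0^k
\Big(e^{-2\pi imu}\varphi(\omega+u+i/P)+O(P^\beta/k)\Big)\,du .
\]
The main term has modulus $\asymp TP^{-\beta}=Tk^{-\eta}$, and the error is
$O(Tk^{\eta-1})$. Hence $|I_{\lambda,T}(f,x)|\gg Tk^{-\eta}$. On the other hand
$|\lambda T|\asymp k\le T$, so the right side of \eqref{eq:printed} is
$O(Tk^{B-1/6}\log^{1/2}k)$, which is $o(Tk^{-\eta})$.

\emph{Both endpoints are Diophantine.} The geodesics of $g$ and $gn(T)$ are the
semicircles that run to $\omega+J$ from $\omega$ and from $\omega+k$
respectively. Their points of height at most $1$ lie within bounded distance of
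the rays $\{\omega+j+iy:0<y\le1\}$, $j\in\Z$. These rays all have the same
image in $S$, and it is relatively compact because it is asymptotic to a closed
geodesic. So $Y\ll\max\{1,\im w\}$ at every point $w$ of the two semicircles.
By \eqref{eq:position}, the height at time $t\ge0$ along either geodesic is at
most
\[
\min\{2e^t/P,\,J\}\le2(e^t/P)^AJ^{1-A}=2e^{At}.
\]
Thus $x,h_T(x)\in M_{A,Q}$ for some $Q$ independent of $k$, and
\eqref{eq:printed} fails as $k\to\infty$.
\end{proof}

\end{document}
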